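\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\Ha}{H^1_\alpha}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[2d singular Hartree equation: elementary proofs]
{Elementary proofs for the ground states and the global flow of the 2d Hartree equation with a point interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Georgiev, Michelangeli, and Scandone on the planar Hartree equation with a point interaction. Existence and symmetry of ground states both follow from one identity for reflections across a line, with no Schwarz symmetrisation. Well-posedness in the energy space follows from one stability estimate for spectral truncations of the equation. The space-time bound that this requires is proved directly, with no wave operators. The flow turns out to be global for all initial data, so that the smallness assumption in the focusing, mass critical case can be dropped.
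\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the ground states and the Cauchy problem for the equation
\begin{equation}\label{eq:hartree}
\ii\partial_t\psi\;=\;-\Delta_\alpha\psi+\theta\,(w*|\psi|^2)\psi\,,\qquad x\in\R^2\,,\quad\theta=\pm1\,,
\end{equation}
where $-\Delta_\alpha$, $\alpha\in\R$, is the Laplacian with a point interaction at the origin. The equation models a Bose gas near an impurity. Its finite-energy states may have a logarithmic singularity, so the usual rearrangement and dispersive tools do not apply as they stand.

The three-dimensional analogue was studied in \cite{MOS}, and power non-linearities in \cite{CFN,ABCT,FGI}. For \eqref{eq:hartree}, Georgiev, Michelangeli, and Scandone \cite{GMS} proved existence and symmetry of ground states, and well-posedness in the energy space. Their first result uses the Brascamp-Lieb-Luttinger inequality \cite{BLL} and the classification of the equality cases in the P\'olya-Szeg\H{o} inequality \cite{BF}. Their second uses the abstract theory of \cite{OSY}, together with Strichartz estimates that come from the $L^p$-boundedness of the wave operators \cite{CMY,Y}. The closest later works treat local non-linearities. Forcella and Georgiev \cite{FG} replace \cite{OSY} by Kato's method, at the price of $L^p$-based perturbed Sobolev spaces and a logarithmic Hardy inequality, and still rely on \cite{CMY,Y}. Pomponio and Watanabe \cite{PW} use Schwarz symmetrisation to treat general non-linearities in three dimensions.

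Here both results of \cite{GMS} are proved without any of these tools. Besides the definition of $-\Delta_\alpha$ and textbook analysis, we only use Strichartz's inequality for the \emph{free} equation \cite{S},
\begin{equation}\label{eq:free}
\|e^{\ii t\Delta}\phi\|_{L^4(\R\times\R^2)}\;\leqslant\;C\,\|\phi\|_{L^2(\R^2)}\,.
\end{equation}

We recall the definition from \cite[Chapter I.5]{AGHH}. For $\omega>0$, the Green function $\G_\omega=(\omega-\Delta)^{-1}\delta=\G_1(\sqrt\omega\,\cdot)$ is positive, radial, and strictly decreasing. It belongs to $L^p$ for all $p\in[1,\infty)$, but not to $H^1$. With $\gamma$ Euler's constant, set
\[
e_\alpha\;:=\;-4e^{-2(2\pi\alpha+\gamma)}\,,\qquad\beta_\alpha(\omega)\;:=\;\frac1{4\pi}\log\frac{\omega}{|e_\alpha|}\,.
\]
Then $-\Delta_\alpha$ is the self-adjoint operator on $L^2(\R^2)$ with domain and action
\begin{equation}\label{eq:operator}
\begin{split}
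&H^2_\alpha\;=\;\{f+c\,\G_\omega\;|\;f\in H^2,\ f(0)=\beta_\alpha(\omega)\,c\}\,,\\
&(\omega-\Delta_\alpha)(f+c\,\G_\omega)\;=\;(\omega-\Delta)f\,,
\end{split}
\end{equation}
independently of the choice of $\omega>|e_\alpha|$. It commutes with complex conjugation, and the bottom of its spectrum is $e_\alpha$. Its form domain is the energy space $\Ha=H^1\dotplus\C\,\G_\omega$, with dual $H^{-1}_\alpha$, and for $v=f+c\,\G_\omega$, $f\in H^1$,
\begin{equation}\label{eq:form}
(-\Delta_\alpha)[v]+\omega\|v\|_2^2\;=\;\|\nabla f\|_2^2+\omega\|f\|_2^2+\beta_\alpha(\omega)|c|^2
\end{equation}
(see, e.g., \cite{ABCT,FG}). We fix $\lambda>|e_\alpha|$ and equip $\Ha$ with the Hilbert norm
\[
\|v\|_{\Ha}^2\;:=\;(-\Delta_\alpha)[v]+\lambda\|v\|_2^2\,.
\]
Different values of $\lambda$ give equivalent norms.

The assumption on the potential in \cite{GMS} is
\begin{equation}\label{eq:w}
\begin{array}{c}
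w\in L^{p_1}(\R^2)+L^{p_2}(\R^2)\ \textrm{ for some }p_1,p_2\in[1,\infty)\,,\\
w\geqslant0\,,\quad w\not\equiv0\,,\quad w\textrm{ is radial and non-increasing.}
\end{array}
\end{equation}
We write
\[
N(v)\;:=\;(w*|v|^2)\,v\,,\qquad D(v)\;:=\;\int_{\R^2}(w*|v|^2)\,|v|^2\,\ud x\,.
\]
Under \eqref{eq:w}, $w$ is bounded below by a positive constant near the origin, so $D(v)>0$ for $v\neq0$. The \emph{ground states} are the minimisers of the Weinstein functional
\[
\W(v)\;:=\;\frac{\|v\|_{\Ha}^2}{D(v)^{1/2}}\,,\qquad v\in\Ha\setminus\{0\}\,.
\]
The first result is \cite[Theorem 1.1]{GMS}.

\begin{theorem}\label{thm:gs}
Let $\alpha\in\R$ and $\lambda>|e_\alpha|$, and assume \eqref{eq:w}. The infimum of $\W$ is positive and is attained. Every minimiser $v$ belongs to $H^2_\alpha$ and has the form
\[
v\;=\;e^{\ii\vartheta}\Big(f+\frac{f(0)}{\beta_\alpha(\lambda)}\,\G_\lambda\Big)\,,
\]
where $\vartheta\in[0,2\pi)$ is a constant and $f\in H^2(\R^2)$ is strictly positive, radial, and strictly decreasing in $|x|$.
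\end{theorem}

The proof is by polarisation, or two-point rearrangement. Polarising the regular part $f$ towards the origin preserves the numerator of $\W$. We compute the change in $D$ exactly, and find that it is strictly positive unless $f$ is left unchanged (Lemma \ref{lem:twopoint}). This gives the symmetry of every minimiser. It also gives existence: when $f$ is confined to a disc, minimisers exist by Rellich's theorem, and their monotonicity provides compactness as the disc grows.

Polarisation is a classical device \cite{BS}. It was applied to minimisers in \cite{BWW}, and to the unperturbed Choquard equation in \cite{MVS}. The idea of rearranging only the regular part comes from \cite{ABCT,FGI,GMS}, and that of drawing rigidity from the strict decrease of $\G_\lambda$ appears in \cite{ABCT}.

For the Cauchy problem, mass and energy are
\[
\mathcal M(v)\;:=\;\|v\|_2^2\,,\qquad\mathcal E(v)\;:=\;\frac12(-\Delta_\alpha)[v]+\frac\theta4D(v)\,.
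\]

\begin{theorem}\label{thm:gwp}
Let $\alpha\in\R$ and $\theta=\pm1$, and let $w\in L^1(\R^2)+L^\infty(\R^2)$ be real and even, as is the case under \eqref{eq:w}. For every $\psi_0\in\Ha$, equation \eqref{eq:hartree} has a solution $\psi\in C(\R,\Ha)\cap C^1(\R,H^{-1}_\alpha)$ with $\psi(0)=\psi_0$. On any interval $I\ni0$ it is the only solution in $C(I,\Ha)$ with this datum. Moreover:
\begin{itemize}
\item[(i)] $\sup_{t\in\R}\|\psi(t)\|_{\Ha}<\infty$;
\item[(ii)] $\mathcal M(\psi(t))$ and $\mathcal E(\psi(t))$ are constant;
\item[(iii)] if $\psi_0^{(k)}\to\psi_0$ in $\Ha$, the corresponding solutions converge to $\psi$ in $C([-T,T],\Ha)$ for every $T>0$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm:gwp} contains \cite[Theorem 1.3]{GMS}. The maximal time is always infinite, so the blow-up alternative stated there holds trivially. The small-mass condition imposed there when $\theta=-1$ and $\min\{p_1,p_2\}=1$ is not needed, because an integrable potential is a bounded one plus a term that is small in $L^1$. (Numbering refers to the arXiv version of \cite{GMS}.)
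\end{remark}

The key to Theorem \ref{thm:gwp} is a space-time bound for $e^{\ii t\Delta_\alpha}$ (Proposition \ref{prop:disp}). The perturbed linear flow solves the free equation with a source $q(t)\delta$, where the \emph{charge} $q(t)$ is the coefficient of $\G_\lambda$. We show that conservation of the $L^2$-norm alone controls $q$ in $L^2_{\mathrm{loc}}(\R)$. The Hausdorff-Young inequality in the variable $|x|^2$ then controls the wave emitted by the source.

The representation through the charge is standard, see for instance \cite{CCT}. Deriving Strichartz estimates from Duhamel's formula and an $L^2$-in-time bound is the scheme of Rodnianski and Schlag \cite{RS}, which was applied to measure-valued potentials in \cite{EGG}. For the half-wave equation with a point interaction, Ju and Wei \cite{JW} recently proved uniqueness by combining Kato smoothing with an Osgood argument. Galerkin approximation, and conservation of energy by time reversal, are classical; cf.~\cite[Chapter 3]{C}.

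Section \ref{sec:est} contains the basic estimates. Theorem \ref{thm:gs} is proved in Sections \ref{sec:ex} and \ref{sec:struct}, and Theorem \ref{thm:gwp} in Section \ref{sec:gwp}.

As for notation, $\|\cdot\|_p$ is the $L^p$-norm and $Y:=L^2(\R^2)\cap L^4(\R^2)$ has norm $\|\cdot\|_2+\|\cdot\|_4$. Scalar products are linear in the first entry, and the spatial Fourier transform is unitary. We abbreviate $\G:=\G_\lambda$ and $\beta:=\beta_\alpha(\lambda)>0$. Constants implied by $\lesssim$ depend at most on $\alpha$, $\lambda$, and $w$.

\section{Embedding, non-linear, and dispersive estimates}\label{sec:est}

By \eqref{eq:form} and the Sobolev embedding, $\Ha\hookrightarrow L^p$ for every $p\in[2,\infty)$. We need one interpolation inequality, which we obtain by adapting $\omega$ to the function, as in \cite{ABCT}.

\begin{lemma}\label{lem:GN}
There is $C_0=C_0(\alpha,\lambda)$ such that $\|v\|_4^2\leqslant C_0\|v\|_{\Ha}\|v\|_2$ for all $v\in\Ha$. In particular, a bounded sequence in $\Ha$ that converges in $L^2$ converges in $Y$.
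\end{lemma}

\begin{proof}
Let $v\neq0$, put $\omega:=\lambda+\|v\|_{\Ha}^2/\|v\|_2^2$, and write $v=f+c\,\G_\omega$. We have $\|f\|_4^2\lesssim\|\nabla f\|_2\|f\|_2$, $\|\G_\omega\|_4^2=\omega^{-1/2}\|\G_1\|_4^2$, and $\beta_\alpha(\omega)\geqslant\beta$. Hence, by \eqref{eq:form},
\[
\|v\|_4^2\;\lesssim\;\omega^{-\frac12}\big(\|\nabla f\|_2^2+\omega\|f\|_2^2+\beta_\alpha(\omega)|c|^2\big)\;=\;2\,\omega^{-\frac12}\|v\|_{\Ha}^2\;\leqslant\;2\|v\|_{\Ha}\|v\|_2\,.\qedhere
\]
\end{proof}

Next, let $w$ be real and even, and suppose that
\begin{equation}\label{eq:split}
w\;=\;w_1+w_\infty\,,\qquad w_1\in L^1\,,\quad w_\infty\in L^\infty\,.
\end{equation}
By moving the part of $w_1$ below a large height into $w_\infty$, \emph{one can make $\|w_1\|_1$ arbitrarily small}. Under \eqref{eq:w} \emph{one can alternatively make $\|w_\infty\|_\infty$ arbitrarily small}, because $a\,\mathbf 1_{\{|a|>\varepsilon\}}\in L^1$ whenever $a\in L^p$, $p<\infty$, and $\varepsilon>0$.

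\begin{lemma}\label{lem:nonlin}
For $u,v\in\Ha$ and every splitting \eqref{eq:split},
\begin{align}
D(u)-D(v)\;&=\;\int_{\R^2}\big(w*(|u|^2+|v|^2)\big)\big(|u|^2-|v|^2\big)\,\ud x\,,\label{eq:Ddiff}\\
|D(u)-D(v)|\;&\leqslant\;\|w_1\|_1\big(\|u\|_4+\|v\|_4\big)^3\|u-v\|_4\label{eq:Dest}\\
&\qquad+\|w_\infty\|_\infty\big(\|u\|_2+\|v\|_2\big)^3\|u-v\|_2\,,\notag\\
\|N(u)-N(v)\|_2\;&\lesssim\;\big(\|u\|_{\Ha}+\|v\|_{\Ha}\big)^2\|u-v\|_Y\,.\label{eq:Nest}
\end{align}
Moreover, $D$ is of class $C^1$ on $\Ha$, with $D'(v)\phi=4\,\mathfrak{Re}\langle N(v),\phi\rangle$.
\end{lemma}

\begin{proof}
Identity \eqref{eq:Ddiff} holds because $w$ is even, and \eqref{eq:Dest} follows from it by the inequalities of Young and H\"older. The same inequalities give
\[
\|(w*(u_1u_2))u_3\|_2\;\leqslant\;\|w_1\|_1\prod_{j=1}^3\|u_j\|_{q_j}+\|w_\infty\|_\infty\prod_{j=1}^3\|u_j\|_2
\]
for every permutation $(q_1,q_2,q_3)$ of $(4,8,8)$. Now $N(u)-N(v)$ is a sum of three such terms, each containing a factor $u-v$ or its conjugate. Placing that factor in $L^4$ gives \eqref{eq:Nest}. Finally, $D$ is the diagonal of a bounded real quadrilinear form on $\Ha$, hence smooth, and its derivative is read off \eqref{eq:Ddiff}.
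\end{proof}

The last estimate of this section is used only in Section \ref{sec:gwp}.

\begin{proposition}\label{prop:disp}
There is $C_1=C_1(\alpha)$ such that, for all $\phi\in L^2$ and $T\in(0,1]$,
\[
\int_0^T\|e^{\ii t\Delta_\alpha}\phi\|_Y\,\ud t\;\leqslant\;C_1T^{\frac14}\|\phi\|_2\,.
\]
\end{proposition}

\begin{proof}
By density we may assume $\phi\in H^2_\alpha$. Write $u(t):=e^{\ii t\Delta_\alpha}\phi=f(t)+q(t)\G$. By \eqref{eq:operator}, $f(t)=\G*((\lambda-\Delta_\alpha)u(t))$, and the value of this function at the origin is $\beta q(t)$. The spectral theorem therefore gives
\[
q(t)\;=\;\beta^{-1}\big\langle e^{\ii t\Delta_\alpha}(\lambda-\Delta_\alpha)\phi,\G\big\rangle\;=\;\int e^{-\ii tE}\,\ud\mu(E)
\]
for a finite complex measure $\mu$ supported in $[e_\alpha,\infty)$. Since $(\lambda-\Delta)\G=\delta$, \eqref{eq:operator} also gives $\ii\partial_tu=-\Delta u-q\,\delta$, that is,
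\begin{equation*}\tag{a}
\frac{\ud}{\ud t}\big(e^{-\ii t\Delta}u(t)\big)\;=\;\ii\,q(t)\,e^{-\ii t\Delta}\delta\qquad\textrm{in }H^{-2}(\R^2)\,.
\end{equation*}

\emph{Step 1: the charge.} Fix $\eta\in C_c^\infty((\lambda,\lambda+1))$ with $\eta\geqslant0$ and $\int\eta=1$. The Schwartz function $\chi(t):=\int e^{-\ii tE}\eta(E)\,\ud E$ satisfies $|\chi|\geqslant\cos\frac12$ on $[0,1]$. Moreover,
\[
\chi(t)q(t)\;=\;\int e^{-\ii tE}k(E)\,\ud E\,,\qquad k:=\eta*\mu\,,
\]
and $k$ is supported in $(0,\infty)$ because $\lambda+e_\alpha>0$. Multiply (a) by $\chi$ and integrate over $\R$. After an integration by parts, the left-hand side has $L^2$-norm at most $\|\chi'\|_1\|\phi\|_2$. The right-hand side has spatial Fourier transform
\[
\frac{\ii}{2\pi}\int_\R\chi(t)q(t)\,e^{\ii t|\xi|^2}\,\ud t\;=\;\ii\,k(|\xi|^2)\,.
\]
Plancherel's theorem, the support of $k$, and polar coordinates now yield
\[
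\|\chi q\|_{L^2(\R)}^2\;=\;2\pi\int_0^\infty|k(E)|^2\,\ud E\;=\;2\int_{\R^2}\big|k(|\xi|^2)\big|^2\,\ud\xi\;\leqslant\;2\|\chi'\|_1^2\|\phi\|_2^2\,.
\]
Thus
\begin{equation*}\tag{b}
\|q\|_{L^2(0,1)}\;\lesssim\;\|\phi\|_2\,.
\end{equation*}

\emph{Step 2: the emitted wave.} Integrating (a) gives $u(t)=e^{\ii t\Delta}\phi+d(t)$ for $t>0$, where $d(t)$ is the limit in $H^{-2}$, as $\varepsilon\downarrow0$, of
\[
d_\varepsilon(t)\;:=\;\ii\int_\varepsilon^tq(t-s)\,e^{\ii s\Delta}\delta\,\ud s\;=\;\frac1{4\pi}\int_{1/t}^{1/\varepsilon}\frac{q(t-1/\tau)}{\tau}\,e^{\ii\tau|x|^2/4}\,\ud\tau\,.
\]
Here we used $e^{\ii s\Delta}\delta=(4\pi\ii s)^{-1}e^{\ii|x|^2/4s}$ and set $\tau=1/s$. The last integral is a one-dimensional Fourier transform evaluated at $\rho=|x|^2/4$, and $\ud x=4\pi\,\ud\rho$ on radial functions. By the Hausdorff-Young inequality,
\[
\|d_\varepsilon(t)\|_4^{\frac43}\;\lesssim\;\int_{1/t}^\infty\Big|\frac{q(t-1/\tau)}{\tau}\Big|^{\frac43}\ud\tau\;=\;\int_0^t|q(t-s)|^{\frac43}\,s^{-\frac23}\,\ud s\,.
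\]
The same bound holds for $d(t)$, by weak lower semi-continuity. Since $s^{-2/3}$ is integrable on $(0,1)$, integration in $t$ and (b) give $\|d\|_{L^{4/3}((0,1),L^4)}\lesssim\|\phi\|_2$. Together with \eqref{eq:free} and $\|u(t)\|_2=\|\phi\|_2$, this shows that $\|u\|_{L^{4/3}((0,1),Y)}\lesssim\|\phi\|_2$. H\"older's inequality in time concludes the proof.
\end{proof}

\section{Existence of ground states}\label{sec:ex}

In this section and the next we assume \eqref{eq:w}.

Let $\Pi$ be an open half-plane \emph{containing the origin}, let $\sigma$ be the reflection across $\partial\Pi$, and write $h^\sigma:=h\circ\sigma$. We call a real function $h$ \emph{polarised} (with respect to $\Pi$) if $h\geqslant h^\sigma$ a.e.\ in $\Pi$, and \emph{strictly polarised} if $h>h^\sigma$ a.e.\ in $\Pi$. For $x,y\in\Pi$ we have $|x-y|<|x-\sigma y|$, and in particular $|y|<|\sigma y|$. So $\G$ is strictly polarised.

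For a radial kernel $K$, splitting the plane along $\partial\Pi$ gives
\begin{equation}\label{eq:reflect}
(K*h)(x)-(K*h)(\sigma x)\;=\;\int_\Pi\big(K(x-y)-K(x-\sigma y)\big)\big(h(y)-h(\sigma y)\big)\,\ud y
\end{equation}
wherever both convolutions converge absolutely. With $K=w$, this shows that if $h\in L^1$ is positive and polarised, then so is $w*h$. Consequently,
\begin{equation}\label{eq:product}
\begin{array}{c}
\textrm{if $h_1\in L^1$ and $h_2$ are positive and strictly polarised,}\\
\textrm{then so is $(w*h_1)\,h_2$.}
\end{array}
\end{equation}
The \emph{polarisation} $f^\Pi$ of a real function $f$ equals $\max\{f,f^\sigma\}$ in $\Pi$ and $\min\{f,f^\sigma\}$ outside $\Pi$.

\begin{lemma}\label{lem:twopoint}
Let $0\leqslant f\in H^1$ and $c>0$, and put $v:=f+c\,\G$, $u:=f^\Pi+c\,\G$. Then $u\in\Ha$ and $\|u\|_{\Ha}=\|v\|_{\Ha}$. Moreover, $D(u)>D(v)$ unless $f$ is polarised.
\end{lemma}

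\begin{proof}
Polarisation keeps the even part $\frac12(f+f^\sigma)$ of $f$. It replaces the odd part $g=\frac12(f-f^\sigma)$, which has zero trace on $\partial\Pi$, by $|g|$ in $\Pi$ and $-|g|$ outside. This changes neither $|g|$ nor $|\nabla g|$. Even and odd functions are orthogonal, both in $L^2$ and for the Dirichlet form. Hence $f^\Pi\in H^1$, and the norms of $u$ and $v$ agree by \eqref{eq:form}.

Let $x\in\Pi\setminus\{0\}$, so that $\G(x)>\G(\sigma x)$. There are two cases:
\begin{itemize}
\item if $f(x)\geqslant f(\sigma x)$, then $u(x)=v(x)>v(\sigma x)=u(\sigma x)$;
\item otherwise the two values of $f$ are exchanged, so that $u(x)>v(\sigma x)$ and $v(x)>u(\sigma x)$.
\end{itemize}
Thus $u+v$ and $u^2+v^2$ are positive and strictly polarised. By \eqref{eq:product}, so is
\[
U\;:=\;\big(w*(u^2+v^2)\big)(u+v)\,.
\]
The function $u-v=f^\Pi-f$ is odd under $\sigma$ and equals $(f^\sigma-f)_+$ in $\Pi$. Hence \eqref{eq:Ddiff} reads
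\[
D(u)-D(v)\;=\;\int_{\R^2}U\,(u-v)\,\ud x\;=\;\int_\Pi(U-U^\sigma)\,(f^\sigma-f)_+\,\ud x\,,
\]
which is positive unless $f\geqslant f^\sigma$ a.e.\ in $\Pi$.
\end{proof}

For $R\in(0,\infty]$, consider the closed subspace
\[
X_R\;:=\;\{f+c\,\G\;|\;c\in\C,\ f\in H^1,\ f=0\textrm{ a.e.\ in }\{|x|\geqslant R\}\}
\]
of $\Ha$. In particular, $X_\infty=\Ha$.

\begin{proposition}\label{prop:shape}
Let $R\in(0,\infty]$, and let $v=f+c\,\G$ minimise $\W$ on $X_R\setminus\{0\}$. After multiplication of $v$ by a constant phase, $c>0$, $f\geqslant0$, and $f$ is polarised with respect to every open half-plane containing the origin.
\end{proposition}

\begin{proof}
Choose the phase so that $c\geqslant0$. The function $u:=|f|+c\,\G\in X_R$ satisfies $\|u\|_{\Ha}\leqslant\|v\|_{\Ha}$ and $u\geqslant|v|$. So $u$ is a minimiser too, and $D(u)=D(v)$.

Suppose that $c=0$. Then $\|u+t\,\G\|_{\Ha}^2=\|u\|_{\Ha}^2+\beta t^2$, whereas $D'(u)\G=4\int N(u)\G>0$. Hence $\W(u+t\,\G)<\W(u)$ for small $t>0$, which is impossible. Therefore $c>0$.

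It follows that $u>0$ and $w*(u^2+|v|^2)>0$. By \eqref{eq:Ddiff}, the equality $D(u)=D(v)$ forces $|f|+c\,\G=|f+c\,\G|$ a.e., that is, $f\geqslant0$.

Finally, $f^\Pi$ vanishes in $\{|x|\geqslant R\}$, because $|\sigma x|>|x|$ in $\Pi$ and $0\leqslant f^\Pi\leqslant f$ outside $\Pi$. So $f^\Pi+c\,\G\in X_R$, and $f$ is polarised by Lemma \ref{lem:twopoint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gs}: existence]
By \eqref{eq:Dest}, $D$ is continuous for the norm of $Y$, and
\[
S\;:=\;\sup\{D(v)\;|\;\|v\|_{\Ha}\leqslant1\}\;\in\;(0,\infty)\,.
\]
By homogeneity, $\inf\W=S^{-1/2}>0$, and it suffices to show that $S$ is attained.

For $n\in\N$, the closed unit ball of $X_n$ is compact in $Y$ by Rellich's theorem. So $D$ attains its maximum on this ball at some $v_n=f_n+c_n\G$, which minimises $\W$ on $X_n\setminus\{0\}$. We choose its phase as in Proposition \ref{prop:shape}. Since $\bigcup_nX_n$ is dense in $\Ha$, we have $D(v_n)\to S$.

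Let $x,y$ be Lebesgue points of $f_n$ with $|x|<|y|$. The half-plane $\Pi$ of the points closer to $x$ than to $y$ contains the origin, and $\sigma x=y$. Averaging $f_n\geqslant f_n^\sigma$ over small discs around $x$ gives $f_n(x)\geqslant f_n(y)$. Consequently,
\[
\pi|y|^2f_n(y)^2\;\leqslant\;\|f_n\|_2^2\;\leqslant\;\lambda^{-1}\qquad\textrm{for a.e.\ }y\,,
\]
and so $\int_{|y|>r}f_n^4\lesssim r^{-2}$ uniformly in $n$. By Rellich's theorem again, a subsequence of $(v_n)$ converges weakly in $\Ha$ and strongly in $L^4$ to some $v$ with $\|v\|_{\Ha}\leqslant1$. Now \eqref{eq:Dest} gives $|S-D(v)|\lesssim\|w_\infty\|_\infty$ for every splitting \eqref{eq:split}. As $\|w_\infty\|_\infty$ can be made arbitrarily small, $D(v)=S$.
\end{proof}

\section{Regularity and strict monotonicity of the ground states}\label{sec:struct}

The remaining assertions follow from the Euler-Lagrange equation and one more use of \eqref{eq:reflect}.

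\begin{proof}[Proof of Theorem \ref{thm:gs}: conclusion]
Let $v=f+c\,\G$ be any minimiser, with its phase chosen as in Proposition \ref{prop:shape} for $R=\infty$. Differentiating $\W$ at $v$ in the directions $\phi$ and $\ii\phi$ gives
\[
\langle v,\phi\rangle_{\Ha}\;=\;\langle h,\phi\rangle\quad\forall\phi\in\Ha\,,\qquad\textrm{where}\quad h:=\Lambda N(v)\,,\quad\Lambda:=\frac{\|v\|_{\Ha}^2}{D(v)}\,.
\]
By \eqref{eq:Nest}, $h\in L^2$. In view of \eqref{eq:form}, the choice $\phi\in H^1$ gives $(\lambda-\Delta)f=h$. Hence $f=\G*h$ belongs to $H^2$ and is continuous. The choice $\phi=\G$ gives $\beta c=\int h\,\G=f(0)$. Thus $v=f+\beta^{-1}f(0)\,\G\in H^2_\alpha$.

For every $\Pi$, the functions $v$ and $v^2$ are positive and strictly polarised, and so is $h$ by \eqref{eq:product}. Therefore $f=\G*h>0$ everywhere, and \eqref{eq:reflect} with $K=\G$ gives $f(x)>f(\sigma x)$ for \emph{every} $x\in\Pi$. Given $|x|<|y|$, take for $\partial\Pi$ the bisector of $x$ and $y$: this yields $f(x)>f(y)$. By continuity, $f(x)=f(y)$ when $|x|=|y|$. So $f$ is radial and strictly decreasing.
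\end{proof}

\begin{remark}
The function $Q:=\sqrt\Lambda\,v$ solves $(\lambda-\Delta_\alpha)Q=N(Q)$. Hence $e^{\ii\lambda t}Q$ is a standing wave of \eqref{eq:hartree} with $\theta=-1$.
\end{remark}

\section{Global well-posedness in the energy space}\label{sec:gwp}

From now on $w\in L^1+L^\infty$ is only assumed to be real and even.

\begin{lemma}\label{lem:coercive}
A subset of $\Ha$ on which $\mathcal M$ and $\mathcal E$ are bounded above is bounded.
\end{lemma}

\begin{proof}
By definition,
\begin{equation}\label{eq:normE}
\|v\|_{\Ha}^2\;=\;2\,\mathcal E(v)+\lambda\mathcal M(v)-\frac\theta2D(v)\,.
\end{equation}
Suppose that $\mathcal M(v)\leqslant m$. By \eqref{eq:Dest} and Lemma \ref{lem:GN},
\[
|D(v)|\;\leqslant\;C_0^2\,m\,\|w_1\|_1\|v\|_{\Ha}^2+m^2\|w_\infty\|_\infty\,.
\]
Choose the splitting \eqref{eq:split} so that $C_0^2m\|w_1\|_1\leqslant1$. Then \eqref{eq:normE} gives $\|v\|_{\Ha}^2\leqslant4\,\mathcal E(v)+2\lambda m+m^2\|w_\infty\|_\infty$.
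\end{proof}

For $n\in\N$, let $P_n$ be the spectral projection of $\lambda-\Delta_\alpha$ for the interval $[0,n]$. Put $P_\infty:=1$, and read negative powers of $n=\infty$ as $0$. The spectral theorem and Lemma \ref{lem:GN} give
\begin{equation}\label{eq:tail}
\|(1-P_n)v\|_2\;\leqslant\;n^{-\frac12}\|v\|_{\Ha}\,,\qquad\|(1-P_n)v\|_Y\;\lesssim\;n^{-\frac14}\|v\|_{\Ha}\,.
\end{equation}
For $n\in\N\cup\{\infty\}$, an \emph{$n$-solution} on an interval $I\ni0$ is a function $u\in C(I,L^2)$, bounded in $\Ha$, such that $u=P_nu$ and
\begin{equation}\label{eq:duhamel}
u(t)\;=\;e^{\ii t\Delta_\alpha}u(0)-\ii\theta\int_0^te^{\ii(t-s)\Delta_\alpha}P_nN(u(s))\,\ud s\,,\qquad t\in I\,.
\end{equation}
Such a $u$ is continuous in $Y$ by Lemma \ref{lem:GN}, so $N(u)$ is continuous in $L^2$ by \eqref{eq:Nest}. Every solution of \eqref{eq:hartree} in $C(I,\Ha)$ is an $\infty$-solution on compact subintervals containing $0$. The class of $n$-solutions is invariant under time translations and under $u(t)\mapsto\overline{u(-t)}$.

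The next estimate gives existence, uniqueness, and continuous dependence at once.

\begin{proposition}\label{prop:stab}
Let $M,T>0$ and $1\leqslant n\leqslant m\leqslant\infty$. Let $u$ be an $n$-solution and $v$ an $m$-solution on $[0,T]$, both bounded by $M$ in $\Ha$. Then
\[
\sup_{0\leqslant t\leqslant T}\|u(t)-v(t)\|_2\;\leqslant\;C_{M,T}\big(\|u(0)-v(0)\|_2+n^{-\frac14}\big)\,,
\]
with $C_{M,T}$ independent of $n$ and $m$. The same holds on $[-T,0]$.
\end{proposition}

\begin{proof}
Since $P_nP_m=P_n$, the function $z:=u-P_nv=P_n(u-v)$ satisfies
\[
z(t)\;=\;e^{\ii t\Delta_\alpha}z(0)-\ii\int_0^te^{\ii(t-s)\Delta_\alpha}F(s)\,\ud s\,,\qquad F:=\theta P_n\big(N(u)-N(v)\big)\,.
\]
By \eqref{eq:Nest} and \eqref{eq:tail}, there is $L=L(M)$ such that $\|F\|_2\leqslant L(\|z\|_Y+n^{-1/4})$. Choose $\tau\in(0,\min\{1,T\}]$ with $LC_1\tau^{1/4}\leqslant\frac12$, and put
\[
A\;:=\;\|z(0)\|_2+\int_0^\tau\|F(s)\|_2\,\ud s\;<\;\infty\,.
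\]
Unitarity, Minkowski's inequality, and Proposition \ref{prop:disp} give
\[
\sup_{0\leqslant t\leqslant\tau}\|z(t)\|_2\;\leqslant\;A\,,\qquad\int_0^\tau\|z(t)\|_Y\,\ud t\;\leqslant\;C_1\tau^{\frac14}A\,.
\]
Therefore $A\leqslant\|z(0)\|_2+\frac12A+Ln^{-1/4}$, and
\[
\sup_{0\leqslant t\leqslant\tau}\|z(t)\|_2\;\leqslant\;2\|z(0)\|_2+2Ln^{-\frac14}\,.
\]
We iterate this bound $\lceil T/\tau\rceil$ times and use $\|u-v\|_2\leqslant\|z\|_2+Mn^{-1/2}$. Negative times follow by time reversal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
\emph{Uniqueness} is Proposition \ref{prop:stab} with $n=m=\infty$.

\emph{Existence.} For $n\in\N$, the operator $-\Delta_\alpha$ is bounded on $P_nL^2$, and the norms of $L^2$ and $\Ha$ are equivalent there. By \eqref{eq:Nest},
\[
\ii\partial_tu_n\;=\;-\Delta_\alpha u_n+\theta P_nN(u_n)\,,\qquad u_n(0)=P_n\psi_0\,,
\]
is an ordinary differential equation in $P_nL^2$ whose vector field is Lipschitz on bounded sets. Since $u_n$ and $\partial_tu_n$ belong to $P_nL^2$,
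\[
\begin{split}
\frac{\ud}{\ud t}\mathcal M(u_n)\;&=\;2\,\mathfrak{Im}\langle-\Delta_\alpha u_n+\theta N(u_n),u_n\rangle\;=\;0\,,\\
\frac{\ud}{\ud t}\mathcal E(u_n)\;&=\;\mathfrak{Re}\langle-\Delta_\alpha u_n+\theta N(u_n),\partial_tu_n\rangle\;=\;\mathfrak{Re}\langle\ii\partial_tu_n,\partial_tu_n\rangle\;=\;0\,.
\end{split}
\]
As $P_n\psi_0\to\psi_0$ in $\Ha$, Lemma \ref{lem:coercive} shows that the $u_n$ are global and bounded in $\Ha$, uniformly in $n$ and $t$.

By Proposition \ref{prop:stab}, $(u_n)$ is a Cauchy sequence in $C([-T,T],L^2)$ for every $T$. Its limit $\psi$ obeys the same bound in $\Ha$, which proves (i). By Lemma \ref{lem:GN} and \eqref{eq:Nest}, $u_n\to\psi$ in $Y$ and $N(u_n)\to N(\psi)$ in $L^2$, locally uniformly in time. Since $P_n\to1$ strongly, we can pass to the limit in \eqref{eq:duhamel}. So $\psi$ is an $\infty$-solution on $\R$ with $\psi(0)=\psi_0$.

\emph{Conservation laws.} For each $t$, $u_n(t)\to\psi(t)$ strongly in $Y$ and weakly in $\Ha$. Hence $\mathcal M(\psi(t))=\mathcal M(\psi_0)$ and, by \eqref{eq:Dest} and \eqref{eq:normE}, $\mathcal E(\psi(t))\leqslant\mathcal E(\psi_0)$. By uniqueness, the solution constructed from the datum $\psi(t)$ equals $\psi_0$ at time $-t$. This gives the opposite inequality and proves (ii).

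\emph{Continuity.} Let $\psi_0^{(k)}\to\psi_0$ in $\Ha$ and $t_k\to t$. By (ii) and Lemma \ref{lem:coercive}, the corresponding solutions $\psi^{(k)}$ are uniformly bounded in $\Ha$. By Proposition \ref{prop:stab}, $\psi^{(k)}(t_k)\to\psi(t)$ in $L^2$, hence in $Y$ and weakly in $\Ha$. By (ii) and \eqref{eq:Dest}, the values of $\mathcal M$, $\mathcal E$, and $D$ at $\psi^{(k)}(t_k)$ converge to their values at $\psi(t)$. By \eqref{eq:normE} the $\Ha$-norms converge too, and therefore
\[
\psi^{(k)}(t_k)\;\longrightarrow\;\psi(t)\qquad\textrm{in }\Ha\,.
\]
The choice $\psi_0^{(k)}=\psi_0$ shows that $\psi\in C(\R,\Ha)$. Then \eqref{eq:duhamel} shows that $\psi\in C^1(\R,H^{-1}_\alpha)$ and that $\psi$ solves \eqref{eq:hartree}. Since the convergent sequence $(t_k)$ is arbitrary and $[-T,T]$ is compact, the general case gives (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCT} R.~Adami, F.~Boni, R.~Carlone, and L.~Tentarelli, \emph{Ground states for the planar NLSE with a point defect as minimizers of the constrained energy}, Calc. Var. Partial Differential Equations 61 (2022), 195.

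\bibitem{AGHH} S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn, and H.~Holden, \emph{Solvable Models in Quantum Mechanics}, Springer, New York, 1988.

\bibitem{BWW} T.~Bartsch, T.~Weth, and M.~Willem, \emph{Partial symmetry of least energy nodal solutions to some variational problems}, J. Anal. Math. 96 (2005), 1--18.

\bibitem{BLL} H.~J. Brascamp, E.~H. Lieb, and J.~M. Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. 17 (1974), 227--237.

\bibitem{BS} F.~Brock and A.~Yu. Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. 352 (2000), 1759--1796.

\bibitem{BF} A.~Burchard and A.~Ferone, \emph{On the extremals of the P\'olya-Szeg\H{o} inequality}, Indiana Univ. Math. J. 64 (2015), 1447--1463.

\bibitem{CFN} C.~Cacciapuoti, D.~Finco, and D.~Noja, \emph{Well posedness of the nonlinear Schr\"odinger equation with isolated singularities}, J. Differential Equations 305 (2021), 288--318.

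\bibitem{CCT} R.~Carlone, M.~Correggi, and L.~Tentarelli, \emph{Well-posedness of the two-dimensional nonlinear Schr\"odinger equation with concentrated nonlinearity}, arXiv:1702.03651.

\bibitem{C} T.~Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., Providence, 2003.

\bibitem{CMY} H.~D. Cornean, A.~Michelangeli, and K.~Yajima, \emph{Two-dimensional Schr\"odinger operators with point interactions: threshold expansions, zero modes and $L^p$-boundedness of wave operators}, Rev. Math. Phys. 31 (2019), 1950012.

\bibitem{EGG} M.~B. Erdo\u{g}an, M.~Goldberg, and W.~R. Green, \emph{Strichartz estimates for the Schr\"odinger equation with a measure-valued potential}, arXiv:1908.02903.

\bibitem{FG} L.~Forcella and V.~Georgiev, \emph{Local well-posedness and blow-up in the energy space for the 2D NLS with point interaction}, arXiv:2410.16039.

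\bibitem{FGI} N.~Fukaya, V.~Georgiev, and M.~Ikeda, \emph{On stability and instability of standing waves for 2d-nonlinear Schr\"odinger equations with point interaction}, J. Differential Equations 321 (2022), 258--295.

\bibitem{GMS} V.~Georgiev, A.~Michelangeli, and R.~Scandone, \emph{Standing waves and global well-posedness for the 2d Hartree equation with a point interaction}, Comm. Partial Differential Equations 49 (2024), 242--278; arXiv:2204.05053.

\bibitem{JW} X.~Ju and Y.~Wei, \emph{Impact mechanism of a point interaction in the cubic half-wave equation: well-posedness, constrained energy levels and near-critical rigidity}, arXiv:2611.01041.

\bibitem{MOS} A.~Michelangeli, A.~Olgiati, and R.~Scandone, \emph{Singular Hartree equation in fractional perturbed Sobolev spaces}, J. Nonlinear Math. Phys. 25 (2018), 558--588.

\bibitem{MVS} V.~Moroz and J.~Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. 265 (2013), 153--184.

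\bibitem{OSY} N.~Okazawa, T.~Suzuki, and T.~Yokota, \emph{Energy methods for abstract nonlinear Schr\"odinger equations}, Evol. Equ. Control Theory 1 (2012), 337--354.

\bibitem{PW} A.~Pomponio and T.~Watanabe, \emph{Ground state solutions of nonlinear Schr\"odinger equations with point interaction under the effect of general nonlinearities}, arXiv:2612.10876.

\bibitem{RS} I.~Rodnianski and W.~Schlag, \emph{Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math. 155 (2004), 451--513.

\bibitem{S} R.~S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. 44 (1977), 705--714.

\bibitem{Y} K.~Yajima, \emph{$L^p$-boundedness of wave operators for 2D Schr\"odinger operators with point interactions}, Ann. Henri Poincar\'e 22 (2021), 2065--2101.

\end{thebibliography}

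\end{document}
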